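# The larger number game beyond zero-sum: correlated equilibria of infinite games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzman proved that all subgames of a zero-sum win-lose game satisfy the minimax theorem if and only if none of them is the larger number game. We remove the zero-sum hypothesis. For two players with arbitrary bounded payoffs, larger-number subgames are the only obstruction to approximate coarse correlated equilibrium, and they determine the optimal approximation exactly. For any finite number of players, approximate correlated equilibria exist whenever the payoff matrices of all but one player satisfy Holzman's condition. The best previous combinatorial condition was finite Littlestone dimension for all players. Three counterexamples delimit these theorems. One is a two-player game with payoffs in $\{0,1\}$ and finite Littlestone dimension that has no approximate Nash equilibria.

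## 1. Introduction

### 1.1 Definitions

A *game* consists of nonempty sets $S_1,\dots,S_n$, of any cardinality, and bounded payoff functions $u_i:S_1\times\dots\times S_n\to\mathbb R$. It is *binary* if all payoffs lie in $\{0,1\}$. A *subgame* restricts each $S_i$ to a nonempty subset. The *matrix of player $i$* is $u_i$ viewed as a function on $S_i\times S_{-i}$.

Let $\Delta(X)$ denote the finitely supported probability distributions on $X$. Functions are extended to distributions by expectation. For $\mu\in\Delta(S_1\times\dots\times S_n)$ define the regrets

$$R_i(\mu)=\sup_{x\in S_i}\mathbb E_{s\sim\mu}[u_i(x,s_{-i})-u_i(s)],$$

$$R_i^{\rm sw}(\mu)=\sup_{\varphi:S_i\to S_i}\mathbb E_{s\sim\mu}[u_i(\varphi(s_i),s_{-i})-u_i(s)].$$

The distribution $\mu$ is

- an *$\varepsilon$-coarse correlated equilibrium* ($\varepsilon$-CCE) if all $R_i(\mu)\le\varepsilon$;
- an *$\varepsilon$-correlated equilibrium* ($\varepsilon$-CE) if all $R_i^{\rm sw}(\mu)\le\varepsilon$;
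- an *$\varepsilon$-Nash equilibrium* if it is an $\varepsilon$-CCE and a product distribution.

Each notion implies the preceding one. A game has *approximate* equilibria of a given kind if it has them for every $\varepsilon>0$. The regrets are Lipschitz in total variation, so allowing countable supports would change none of our results.

In a two-player constant-sum game, if $\mu$ has marginals $p,q$, then
$$R_1(\mu)+R_2(\mu)=\sup_s u_1(s,q)-\inf_t u_1(p,t).$$
For such games, having approximate equilibria of any of the three kinds is therefore equivalent to the *minimax property* $\sup_p\inf_q u_1=\inf_q\sup_p u_1$.

The *larger number game* (LNG) is the binary game on $\mathbb N\times\mathbb N$ with payoffs $(1,0)$ at $(k,l)$ if $k\ge l$, and $(0,1)$ otherwise. We call $(\mathbf 1[k\ge l])_{k,l\in\mathbb N}$ the *triangular matrix*.

For bounded $f:X\times Y\to\mathbb R$ and sequences $(x_k)$, $(y_l)$, write
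$$L_1f=\lim_l\lim_k f(x_k,y_l),\qquad L_2f=\lim_k\lim_l f(x_k,y_l)$$
whenever the inner and outer limits exist. Thus $L_if$ is the value of $f$ when the $i$-th index is much the larger. The *gap* of $f$ is
$$\gamma(f)=\sup\,(L_1f-L_2f)\ \ge 0,$$
the supremum being over all pairs of sequences for which both limits exist.

A *race* in a two-player game with payoffs $u,v$ is a pair of sequences of strategies along which
$$\alpha:=L_1u-L_2u>0\quad\text{and}\quad\beta:=L_2v-L_1v>0.$$
We call $(\alpha,\beta)$ its *stakes*. By Lemma 5 below, a $0/1$ matrix has gap $0$ exactly when it has no triangular submatrix, and a binary game has a race exactly when it has a subgame isomorphic to LNG.

### 1.2 Previous results

**Zero-sum games.** Holzman [9, Theorem 3.1] proved that all subgames of a binary constant-sum game have the minimax property if and only if no subgame is LNG. Hanneke, Livni and Moran [7] had proved this under finite VC dimension. Hanneke extended Holzman's theorem to bounded zero-sum games (see [9, Remark 3.3]); in our notation his condition is $\gamma(u_1)=0$. The two-sided condition $L_1f=L_2f$ is Grothendieck's double limit condition [6]. Its connection with Fubini and minimax theorems goes back to Pták [14], Simons [15] and Young [16].

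**General-sum games.** Approximate CCE exist if every player's matrix has finite Littlestone dimension or, for real payoffs, finite sequential fat-shattering dimension at every scale. See Daskalakis and Golowich [5] and Assos et al. [2]. Dagan, Daskalakis, Fishelson and Golowich [4] obtained approximate CE under the same hypothesis, using a swap-regret method found concurrently by Peng and Rubinstein [13]. To my knowledge, [4] is the strongest existing combinatorial existence theorem for CE. It rests on no-regret learning, which can be impossible under Holzman's condition.

Finitely additive equilibria exist in great generality [8, 10]. They exist even in LNG, so they do not yield approximate equilibria in the present sense. Levy [11] showed that separate continuity of payoffs does not guarantee approximate Nash equilibria.

### 1.3 New results

**Theorem 1 (two players).** *For a two-player game and $\varepsilon_1,\varepsilon_2\ge0$, the following are equivalent.*

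*(a) For every $\delta>0$, every subgame has a distribution $\mu$ with $R_i(\mu)\le\varepsilon_i+\delta$ for $i=1,2$.*

*(b) The stakes of every race satisfy $\varepsilon_1/\alpha+\varepsilon_2/\beta\ge1$.*

*In particular, all subgames have approximate CCE if and only if there is no race. For a binary game, constant-sum or not, this holds if and only if no subgame is LNG.*

The theorems of Holzman and Hanneke are the constant-sum case with $\varepsilon_1=\varepsilon_2=0$. Taking $\varepsilon_1=\varepsilon_2$ gives the exact formula
$$\inf\{\varepsilon>0:\text{ every subgame has an }\varepsilon\text{-CCE}\}=\sup_{\text{races}}\frac{\alpha\beta}{\alpha+\beta},$$
where an empty supremum is $0$.

For $n$ players, let $\Gamma_i$ be the gap of player $i$'s matrix. Write $S_{<i}=\prod_{j<i}S_j$ and $S_{>i}=\prod_{j>i}S_j$, and put
$$\gamma_i=\sup_{w\in S_{<i}}\gamma\big(u_i(w,\cdot,\cdot)\big),$$
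where $u_i(w,\cdot,\cdot)$ is a function on $S_i\times S_{>i}$. Then $\gamma_i\le\Gamma_i$. Also $\gamma_n=0$, because $S_{>n}$ is a single point.

**Theorem 2 (any number of players).** *In every game, for every $\delta>0$, there is $\mu$ with $R_i^{\rm sw}(\mu)\le\gamma_i+\delta$ for all $i$. Consequently:*

*(a) If $\Gamma_i=0$ for all players but at most one, then every subgame has approximate CE.*

*(b) For every probability vector $(\theta_1,\dots,\theta_n)$ and every $\delta>0$, some $\mu$ satisfies $R_i^{\rm sw}(\mu)\le(1-\theta_i)\Gamma_i+\delta$ for all $i$. This family of bounds is best possible in terms of $\Gamma_1,\dots,\Gamma_n$.*

Part (a) strictly contains the existence theorem of [4], although it gives no algorithm or rate. Indeed, a positive gap gives arbitrarily large triangular patterns with a fixed margin, and binary search in these shows that the sequential fat-shattering dimension is infinite at some scale. On the other hand, consider the block-diagonal matrix whose blocks are all the finite $0/1$ matrices. It has infinite VC dimension, hence infinite Littlestone dimension. Its gap is $0$, because each column contains finitely many ones.

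Among hereditary conditions imposed on each matrix separately, Holzman's is the weakest possible.

**Corollary 3.** *(a) A bounded matrix $u$ has gap $0$ if and only if, for every bounded $v$, all subgames of $(u,v)$ have approximate CE.*

*(b) Let $\mathcal C$ be a class of $0/1$ matrices closed under isomorphism and submatrices. All binary games whose players' matrices belong to $\mathcal C$ have approximate CE if and only if $\mathcal C$ omits the triangular matrix.*

Finally, Theorem 1 extends neither to CE nor to three players, and Theorem 2 does not extend to Nash equilibrium.

**Theorem 4.** *There are games with countable strategy sets of each of the following kinds.*

*(a) A two-player game with finitely many payoff values that has no race and no $\varepsilon$-CE for $\varepsilon<1/2$.*

*(b) A three-player binary game with no $\varepsilon$-CCE for $\varepsilon<1/6$, such that fixing any one player's strategy leaves a game with no race.*

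*(c) A two-player binary game whose matrices both have finite Littlestone dimension and which, for some $\varepsilon>0$, has no $\varepsilon$-Nash equilibrium.*

## 2. Three lemmas

Given finitely many bounded functions and a pair of sequences, a diagonal argument gives subsequences along which all their limits $L_1,L_2$ exist. Passing to subsequences preserves limits that already exist. We use both facts freely.

**Lemma 5.** *Suppose $h:X\times Y\to\mathbb R^d$ has both limits along $(x_k),(y_l)$, and let $\delta>0$. After passing to subsequences,*
$$\|h(x_k,y_l)-L_1h\|_\infty\le\delta\ \ (k\ge l),\qquad \|h(x_k,y_l)-L_2h\|_\infty\le\delta\ \ (k<l).$$

*Proof.* Discard initial terms so that every inner limit is within $\delta/2$ of the corresponding outer limit. Select terms in the order $y_1,x_1,y_2,x_2,\dots$. Take each so far out that its values against the previously selected opposing terms are within $\delta/2$ of the inner limits. ∎

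For $0/1$-valued functions and $\delta<1$, these inequalities force exact equality with the limits. This proves the assertions at the end of Section 1.1.

A *mean* on $X$ is a positive linear functional $P$ on the space $\ell^\infty(X)$ of bounded functions, with $P1=1$. On finitely many given functions, a mean can be approximated arbitrarily well by an element of $\Delta(X)$. To see this, partition $X$ into finitely many cells on which the functions are nearly constant, and put mass $P\mathbf 1_A$ on one point of each cell $A$.

The next lemma is a standard separation argument.

**Lemma 6.** *Let $r_i:D_i\times\Omega\to\mathbb R$, $1\le i\le n$, be bounded functions on nonempty sets. Suppose that $\max_i\sup_{d\in D_i}r_i(d,\mu)\ge c$ for all $\mu\in\Delta(\Omega)$. Then there are a probability vector $(\lambda_i)$ and means $M_i$ on $D_i$ such that*
$$\sum_i\lambda_i\,M_i\big(r_i(\cdot,\omega)\big)\ge c\qquad\text{for all }\omega\in\Omega.$$

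*Proof.* Let $D$ be the disjoint union of the $D_i$, and combine the $r_i$ into one function $r$. In $\ell^\infty(D)$, the convex set $\{r(\cdot,\mu)-c:\mu\in\Delta(\Omega)\}$ misses the open convex cone $\{h:\sup h<0\}$. By Hahn–Banach, some nonzero continuous functional $M$ is nonnegative on the first set and nonpositive on the cone. Thus $M$ is positive, and we normalize it to be a mean.

Put $\lambda_i=M\mathbf 1_{D_i}$. If $\lambda_i>0$, let $M_i$ be $M/\lambda_i$ restricted to functions supported on $D_i$. If $\lambda_i=0$, then $M$ vanishes on those functions and $M_i$ may be any mean. ∎

For means $P$ on $X$ and $Q$ on $Y$, write $(Pf)(y)=P(f(\cdot,y))$ and $(Qf)(x)=Q(f(x,\cdot))$. The numbers $QPf$ and $PQf$ may differ. The main lemma treats two functions, integrated in opposite orders, with a single pair of sequences.

**Lemma 7.** *For bounded $f,g:X\times Y\to\mathbb R$ and means $P$ on $X$ and $Q$ on $Y$, there are sequences $(x_k)$ in $X$ and $(y_l)$ in $Y$ along which*
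$$L_1f+L_2g\ \ge\ QPf+PQg.$$

*Proof.* **Step 1: sequences of distributions.** Choose $p_1,q_1,p_2,q_2,\dots$ successively as follows.

- The distribution $p_k\in\Delta(X)$ approximates $P$ within $1/k$ on $Qg$ and on $f(\cdot,q_l)$ for all $l<k$.
- The distribution $q_k\in\Delta(Y)$ approximates $Q$ within $1/k$ on $Pf$ and on $g(p_j,\cdot)$ for all $j\le k$.

Then $\lim_k f(p_k,q_l)=(Pf)(q_l)$ and $\lim_l g(p_k,q_l)=(Qg)(p_k)$. Hence $L_1f=QPf$ and $L_2g=PQg$ along $(p_k),(q_l)$.

**Step 2: replacing distributions by points on one side.** We prove the following claim.

> Let $f,g$ be bounded on $X\times Z$. Suppose $L_1f=a$ and $L_2g=b$ along sequences $p_k\in\Delta(X)$ and $z_l\in Z$. Then $L_1f+L_2g\ge a+b$ along some sequence in $X$ and some subsequence of $(z_l)$.

Let $X_0$ be the countable union of the supports of the $p_k$. Pass to a subsequence of $(z_l)$ such that $h(x)=\lim_l g(x,z_l)$ exists for every $x\in X_0$. Define
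$$\Phi(x)=\big(h(x),f(x,z_1),f(x,z_2),\dots\big),\qquad x\in X_0.$$
The closure $E$ of $\Phi(X_0)$ in the product topology is compact and metrizable. Denote its points by $\omega=(\omega_0,\omega_1,\dots)$.

A subsequence of the images of the $p_k$ under $\Phi$ converges weakly to a Borel probability measure $\nu$ on $E$. Since the coordinates are continuous,
$$\int\omega_0\,d\nu=b,\qquad \int\omega_l\,d\nu=\lim_k f(p_k,z_l)\xrightarrow[l\to\infty]{}a.$$
The coordinates are uniformly bounded, so the reverse Fatou lemma gives
$$\int\Big(\omega_0+\limsup_l\omega_l\Big)\,d\nu\ge a+b.$$
Choose $\omega\in E$ at which the integrand is at least $a+b$. Choose $x_k\in X_0$ with $\Phi(x_k)\to\omega$, and restrict $l$ to a subsequence on which $\omega_l$ tends to its upper limit. Along these sequences, $L_2g=\omega_0$ and $L_1f$ equals that upper limit. This proves the claim.

**Step 3: both sides.** Apply the claim with $Z=\Delta(Y)$ to the sequences of Step 1. This replaces $(p_k)$ by a sequence in $X$. The expression $L_1f+L_2g$ is unchanged if we interchange the two variables and also interchange $f$ and $g$. A second application, now with $Z=X$, therefore replaces $(q_l)$ by a sequence in $Y$. Neither application decreases the sum. ∎

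The passage to a limit measure on the closure of the rows follows Holzman [9]. Taking $g=-f$ gives
$$QPf-PQf\le\gamma(f).\tag{1}$$
This special case is a one-sided quantitative form of the classical Fubini theorem for means [14, 15], and I claim no novelty for it.

## 3. Proof of Theorem 1

Denote the strategy sets by $S,T$ and the payoffs by $u,v$.

**(a) ⇒ (b).** Take a race with stakes $(\alpha,\beta)$ and let $\delta>0$. Apply Lemma 5 to $h=(u,v)$, and consider the subgame on the resulting sequences $(s_k),(t_l)$. Let $\mu$ be given by (a). Represent it by a finitely supported distribution on index pairs $(k,l)$, and let $\theta$ be the probability that $k\ge l$.

Either player can deviate to an index larger than all those in the support. Hence
$$R_1(\mu)\ge(1-\theta)\alpha-2\delta,\qquad R_2(\mu)\ge\theta\beta-2\delta.$$
It follows that $(\varepsilon_1+3\delta)/\alpha+(\varepsilon_2+3\delta)/\beta\ge1$. Let $\delta\to0$.

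**(b) ⇒ (a).** Suppose (a) fails. After passing to a subgame, there is $c>0$ with $\max_i(R_i(\mu)-\varepsilon_i)\ge c$ for every $\mu$. Lemma 6 gives weights $\lambda_1,\lambda_2\ge 0$ and means $P$ on $S$ and $Q$ on $T$ such that, for all $s,t$,
$$\lambda_1\big((Pu)(t)-u(s,t)-\varepsilon_1\big)+\lambda_2\big((Qv)(s)-v(s,t)-\varepsilon_2\big)\ge c.$$
Set
$$f(s,t)=\lambda_1\big(u(s,t)-(Pu)(t)\big),\qquad g(s,t)=\lambda_2\big(v(s,t)-(Qv)(s)\big),$$
and $m=c+\lambda_1\varepsilon_1+\lambda_2\varepsilon_2>0$. Then
$$Pf=0,\qquad Qg=0,\qquad f+g\le-m.$$

Lemma 7 provides sequences with $L_1f+L_2g\ge0$. Pass to subsequences along which both limits exist for each of $u,v,Pu,Qv$. Put $\alpha=L_1u-L_2u$ and $\beta=L_2v-L_1v$. The two limits of a function of one variable agree, so
$$\lambda_1\alpha=L_1f-L_2f\ge-L_2g-L_2f\ge m,$$
$$\lambda_2\beta=L_2g-L_1g\ge-L_1f-L_1g\ge m.$$
Thus $\alpha,\beta>0$, and the sequences form a race. Moreover,
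$$\frac{\varepsilon_1}{\alpha}+\frac{\varepsilon_2}{\beta}\le\frac{\lambda_1\varepsilon_1+\lambda_2\varepsilon_2}{m}<1,$$
contradicting (b). ∎

## 4. Proofs of Theorem 2 and Corollary 3

For finite games, Hart and Schmeidler [8] prove the existence of CE by duality: they obtain a Markov kernel for each player and take the product of the stationary distributions. Here the kernels are only finitely additive, and kernels of different players need not commute. We show that the one-sided inequality (1) suffices for a Markov–Kakutani averaging argument.

**Proof of Theorem 2.** Put $S=S_1\times\dots\times S_n$. If the main assertion fails, there is $c>0$ with $\max_i(R_i^{\rm sw}(\mu)-\gamma_i)\ge c$ for all $\mu\in\Delta(S)$. Apply Lemma 6 with $D_i$ the set of maps $S_i\to S_i$ and
$$r_i(\varphi,s)=u_i(\varphi(s_i),s_{-i})-u_i(s)-\gamma_i.$$
Use the resulting means to define operators on $\ell^\infty(S)$ by
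$$(K_iF)(s)=M_i\big(\varphi\mapsto F(\varphi(s_i),s_{-i})\big).$$
These operators are linear and positive, and they fix constants. The conclusion of Lemma 6 reads
$$\sum_i\lambda_i\,(K_iu_i-u_i-\gamma_i)\ge c\qquad\text{on }S.\tag{2}$$

For a vector $a=(a_1,\dots,a_n)$ of nonnegative integers, put $K^a=K_1^{a_1}\cdots K_n^{a_n}$, in this order. Let $e_i$ be the $i$-th unit vector. We claim that
$$K^aK_iu_i\le K^{a+e_i}u_i+\gamma_i.\tag{3}$$

Let $J=K_{i+1}^{a_{i+1}}\cdots K_n^{a_n}$, and write profiles as $(w,x,y)\in S_{<i}\times S_i\times S_{>i}$. The operator $K_i$ acts only on the variable $x$, and $J$ acts only on the variable $y$. More precisely, there are a mean $P_x$ on $S_i$, depending only on $x$, and a mean $Q_y$ on $S_{>i}$, depending only on $y$, such that for all $F$,
$$(K_iF)(w,x,y)=P_x\big(F(w,\cdot,y)\big),\qquad (JF)(w,x,y)=Q_y\big(F(w,x,\cdot)\big).$$
To obtain $Q_y$, regard the factors of $J$ as operators on $\ell^\infty(S_{>i})$, compose them, and evaluate at $y$.

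With $f=u_i(w,\cdot,\cdot)$, inequality (1) now gives
$$(JK_iu_i-K_iJu_i)(w,x,y)=Q_yP_xf-P_xQ_yf\le\gamma_i.$$
Applying the positive operator $K_1^{a_1}\cdots K_i^{a_i}$ proves (3).

Fix $s^0\in S$ and put $U_i(a)=(K^au_i)(s^0)$, so that $|U_i(a)|\le\|u_i\|_\infty$. Apply $K^a$ to (2) and use (3):
$$c\le\sum_i\lambda_i\big(U_i(a+e_i)-U_i(a)\big).$$
Average over $a\in\{0,\dots,N-1\}^n$. The $i$-th term telescopes in $a_i$, so $c\le 2\max_i\|u_i\|_\infty/N$. This is false for large $N$, and the main assertion follows.

For (a), number the exceptional player last. Then all $\gamma_i$ vanish, in the game and in each subgame.

For (b), let $\mu_j$ be the distribution obtained by numbering player $j$ last. It satisfies $R_j^{\rm sw}(\mu_j)\le\delta$, and $R_i^{\rm sw}(\mu_j)\le\Gamma_i+\delta$ for $i\ne j$. Each $R_i^{\rm sw}$ is convex, being a supremum of linear functions. Hence $\mu=\sum_j\theta_j\mu_j$ works.

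For sharpness, let $n\ge2$ and prescribe any $\Gamma_1,\dots,\Gamma_n\ge0$. Player $i$ chooses a positive integer congruent to $i$ modulo $n$. She receives $\Gamma_i$ if her number is the largest, and $0$ otherwise. Her matrix has gap $\Gamma_i$. Given any $\mu$, let $\theta_i$ be the probability that her number is the largest. Then $\sum_i\theta_i=1$ and
$$R_i^{\rm sw}(\mu)=R_i(\mu)=(1-\theta_i)\Gamma_i.\qquad∎$$

**Proof of Corollary 3.** Both existence statements follow from Theorem 2(a). If $\gamma(u)>0$, then $(u,-u)$ has a race, so by Theorem 1 some subgame lacks even approximate CCE. If $\mathcal C$ contains the triangular matrix, it contains both players' matrices in LNG, since the second is the triangular matrix with its first column deleted. LNG has no approximate CCE. ∎

## 5. Proofs of Theorem 4(a) and 4(b)

**Part (a).** Player 1 chooses three distinct odd positive integers, and player 2 chooses three distinct even positive integers. List the six numbers in increasing order and record their owners. This gives a word in the letters $1,2$. The payoffs depend on its last three letters:

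| last three letters | 111 | 211 | 121 | 221 | 112 | 212 | 122 | 222 |
|---|---|---|---|---|---|---|---|---|
| $u$ | 1 | 1 | 3 | 0 | 1 | −2 | −1 | −1 |
| $v$ | 0 | 0 | 1 | 4 | 1 | 4 | 0 | 0 |

For all letters $x,y,z$, the table gives
$$u(yz1)+v(yz2)=u(xyz)+v(xyz)+1.\tag{4}$$
Given $\mu$, let player $i$ deviate by replacing her smallest number with one larger than every number in the support. The removed number was not among the two largest of the six. So the ending $xyz$ becomes $yzi$. By (4), $R_1^{\rm sw}(\mu)+R_2^{\rm sw}(\mu)\ge1$, and there is no $\varepsilon$-CE with $\varepsilon<1/2$.

Suppose there were a race. Write each strategy as an increasing triple, and pass to subsequences on which each coordinate is constant or tends to infinity. Let $a$ coordinates of player 1 and $b$ coordinates of player 2 tend to infinity. Let $U$ be the word formed by the constant coordinates. Then $L_1$ gives the payoffs of the word $U2^b1^a$, and $L_2$ gives those of $U1^a2^b$. There are four cases.

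- If $ab=0$, the words coincide, so $\alpha=0$.
- If $b\ge2$, the second word ends in $22$. Then $L_2v=0\le L_1v$, so $\beta\le0$.
- If $b=1$ and $a\ge2$, the words end in $11$ and $112$ respectively, so $\alpha=0$.
- If $a=b=1$, the endings are $(121,112)$ or $(221,212)$, so $\beta=0$.

Each case contradicts $\alpha,\beta>0$. ∎

**Part (b).** Player 1 chooses an odd positive integer, player 2 chooses an even one, and player 3 names some $j\in\{1,2\}$. If player $j$ chose the smaller number, then player $j$ loses. Otherwise player 3 loses. The loser receives $0$ and the other two receive $1$.

Against any $\mu$, each of players 1 and 2 can obtain $1$ by choosing a large number. One of player 3's two strategies obtains at least $1/2$. Since the payoffs sum to $2$, we get $R_1+R_2+R_3\ge1/2$, so some $R_i\ge 1/6$.

If player 3's strategy $j$ is fixed, the payoff of player $3-j$ is constant, so there is no race. If another player's strategy is fixed, then player 3 remains and has only two strategies. Every sequence of her strategies has a constant subsequence, so again there is no race. ∎

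## 6. Proof of Theorem 4(c)

We first construct a game with finitely many payoff values and then make it binary. We use two published results.

- **Lin–Sternfeld [12].** If a convex subset $\Sigma$ of a normed space is not totally bounded, there is a Lipschitz map $F:\Sigma\to\Sigma$ with $\inf_z\|F(z)-z\|>0$.
- **Shelah's theorem on thresholds** (see [1, Theorem 3]). A $0/1$ matrix has finite Littlestone dimension if the sizes of its submatrices of the form $(\mathbf 1[k\ge l])_{k,l\le d}$ are bounded.

### 6.1 Pattern functions

Suppose each $x\in X$ carries a label from a finite set and a tuple $(x(j))_j$ of integers of fixed length. Suppose the same for $Y$. A *pattern function* on $X\times Y$ is one whose value at $(x,y)$ depends only on the two labels and on the *pattern* $\{(j,j'):x(j)=y(j')\}$.

**Lemma 8.** *A $0/1$-valued pattern function $f$ has finite Littlestone dimension.*

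*Proof.* Suppose $f(x_k,y_l)=\mathbf 1[k\ge l]$ for $k,l\le d$. Colour each pair $k<l$ by the labels of $x_k,y_k$ and the patterns of $(x_k,y_l)$ and $(x_l,y_k)$. The number of colours is bounded independently of $d$. For large $d$, Ramsey's theorem gives four indices all of whose pairs have the same colour. Rename them $1<2<3<4$.

If $x_2(j)=y_3(j')$, then $x_3(j)=y_4(j')=x_1(j)=y_2(j')$. Conversely, if $x_3(j)=y_2(j')$, then $x_2(j)=y_1(j')=x_4(j)=y_3(j')$. So $(x_2,y_3)$ and $(x_3,y_2)$ have the same pattern. They also have the same labels, yet $f$ differs on them. This contradiction bounds $d$. ∎

### 6.2 A game with finitely many payoff values

Let $\Sigma$ be the convex hull of the standard unit vectors in the Hilbert space of square-summable sequences. It is not totally bounded. So there are a $\Lambda$-Lipschitz map $F:\Sigma\to\Sigma$ and $\kappa>0$ with $\|F(z)-z\|\ge\kappa$ for all $z$. Fix an integer $m$ with $(2+\Lambda)\sqrt{2/m}<\kappa$.

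Let $X$ be the countable set of averages of $m$ unit vectors, with repetitions allowed. Every $z\in\Sigma$ is within $m^{-1/2}$ of a point of $X$. Indeed, the average of $m$ unit vectors sampled independently with probabilities given by $z$ has mean squared distance at most $1/m$ from $z$. For $x\in X$, choose $\tilde F(x)\in X$ within $m^{-1/2}$ of $F(x)$.

We use the standard imitation game for fixed points (see, for example, [3]). The players choose $x,y\in X$ and suffer the losses
$$\ell_1(x,y)=m^2\|x-y\|^2,\qquad \ell_2(x,y)=m^2\|\tilde F(x)-y\|^2.$$
These are integers between $0$ and $B:=2m^2$. The pair $\ell=(\ell_1,\ell_2)$ is a pattern function. Player 1's tuple lists the indices of the unit vectors forming $x$ and $\tilde F(x)$, player 2's tuple lists those forming $y$, and the labels record the norms of these vectors.

**Lemma 9.** *The game with payoffs $(-\ell_1,-\ell_2)$ has no $1$-Nash equilibrium.*

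*Proof.* Let $x,y$ be the independent random strategies of such an equilibrium. Put $\bar y=\mathbb Ey$ and $\bar w=\mathbb E\tilde F(x)$. Both lie in $\Sigma$. For fixed $x'$,
$$\mathbb E\|x'-y\|^2=\|x'-\bar y\|^2+\mathbb E\|y-\bar y\|^2.$$
Player 1 can deviate to a point within $m^{-1/2}$ of $\bar y$. Hence $\mathbb E\|x-\bar y\|^2\le 1/m+1/m^2\le2/m$. The same argument for player 2 gives $\mathbb E\|y-\bar w\|^2\le2/m$. Therefore
$$\|\bar y-F(\bar y)\|\le\|\bar y-\bar w\|+\mathbb E\|\tilde F(x)-F(x)\|+\Lambda\,\mathbb E\|x-\bar y\|\le(2+\Lambda)\sqrt{2/m}<\kappa,$$
a contradiction. ∎

### 6.3 The binary game

We implement the losses by a jointly controlled lottery. Each player can also bet on a bias in the other's contribution to the lottery, which keeps that bias small.

Fix an even integer $N\ge4+(44B)^2$, and put
$$\eta=B/N,\qquad h=N/2-B,\qquad r=N^4,\qquad \varepsilon=N^{-2}\le\eta.$$
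Partition $\mathbb Z_N$ into $W_0,W_1,W_2$ with $|W_0|=2h$ and $|W_1|=|W_2|=B$. Order $W_1$ and $W_2$. Let $V(x,y)$ consist of the first $\ell_1(x,y)$ elements of $W_1$ and the first $\ell_2(x,y)$ elements of $W_2$. A *test* is a map from $(\{0,\dots,B\}^2)^r$ to the $h$-element subsets of $W_0$.

Player 1 chooses $x\in X$, a residue $a\in\mathbb Z_N$, a bit $\sigma$, *probes* $x_1,\dots,x_r\in X$, and a test $H$. Player 2 likewise chooses $y,b,\tau,y_1,\dots,y_r,H'$. Let $z=a+b\in\mathbb Z_N$. If $z\in V(x,y)$, both receive $0$. Otherwise one player wins and receives $1$, and the other receives $0$:

- If $z\in W_i\setminus V(x,y)$ with $i\in\{1,2\}$, player $i$ wins.
- If $z\in W_0$ and $\sigma=\tau$, player 1 wins exactly when $z\in H\big(\ell(x_1,y),\dots,\ell(x_r,y)\big)$.
- If $z\in W_0$ and $\sigma\ne\tau$, player 2 wins exactly when $z\in H'\big(\ell(x,y_1),\dots,\ell(x,y_r)\big)$.

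The strategy sets are countable. Both payoffs are pattern functions: concatenate the tuples of a player's $r+1$ points, and use their labels, the residue, the bit and the test as the new label. By Lemma 8, both matrices have finite Littlestone dimension.

Suppose this game has an $\varepsilon$-Nash equilibrium. Let $(x,a)$ and $(y,b)$ denote the corresponding components of the two independent equilibrium strategies. We show that the laws of $x$ and $y$ form a $1$-Nash equilibrium of the game in Lemma 9.

**Step 1: uniform residues.** Suppose player 1 chooses $x'$ and a uniform residue, with all other components fixed. Against any pure strategy of player 2, the sum $z$ is uniform. Player 1 wins on $h$ elements of $W_0$ and on $B-\ell_1(x',y)$ elements of $W_1$. Her payoff is therefore
$$\tfrac12-\ell_1(x',y)/N.\tag{5}$$
The analogous formula holds for player 2. So each equilibrium payoff is at least $\frac12-\eta-\varepsilon\ge\frac12-2\eta$. Their sum is at most $1$, so each is at most $\frac12+2\eta$. Consequently no deviation earns more than $\frac12+3\eta$.

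**Step 2: each residue is nearly uniform.** Fix any probes $x_1,\dots,x_r$, and put $o=(\ell(x_j,y))_{j\le r}$. Let $\pi_o$ be the conditional law of $b$ given $o$. Put $d_o=\sum_{j\in\mathbb Z_N}|\pi_o(j)-1/N|$ and $d=\mathbb E\,d_o$. We claim that $d\le44\eta$.

The $N/2$ most likely residues have $\pi_o$-mass at least $\frac12+d_o/4$. To see this, note that the positive and negative parts of $\pi_o-1/N$ each have mass $d_o/2$. If at least $N/2$ entries are positive, the top half of the entries are positive and carry at least half of the positive part. Otherwise the bottom half are nonpositive and carry at least half of the negative part.

Dropping the $B$ least likely of these $N/2$ residues loses mass at most $2\eta$. We obtain a set $A_o$ of size $h$ with
$$\pi_o(A_o)\ge\tfrac12+d_o/4-2\eta.$$

Let player 1 deviate to a fixed point of $X$, these probes, an independent uniform bit and residue $a'$, and a test with $H(o)\supseteq(a'+A_o)\cap W_0$ for every $o$ that occurs. The bits agree with probability $\frac12$, independently of $a'$ and of player 2's strategy.

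- Given that they agree, she wins with probability at least $\Pr(b\in A_o)-\Pr(z\notin W_0)\ge\frac12+d/4-4\eta$.
- Given that they differ, she wins with probability at least $h/N=\frac12-\eta$.

By Step 1, $\frac12+d/8-\frac52\eta\le\frac12+3\eta$, which proves the claim.

Let $b^*$ be uniform on $\mathbb Z_N$ and independent of everything else. The claim implies that, for every function $\chi$,
$$|\mathbb E\chi(o,b)-\mathbb E\chi(o,b^*)|\le44\eta\,\|\chi\|_\infty.\tag{6}$$
The symmetric statement holds for $a$ and any probes of player 2.

**Step 3: the joint bias is of second order.** For $x',y'\in X$ and $a',b'\in\mathbb Z_N$, define
$$I(x',a';y',b')=\mathbf 1[a'+b'\in V(x',y')]-|V(x',y')|/N.$$
This depends only on $\ell(x',y')$, $a'$ and $b'$. It satisfies $|I|\le1$, and its uniform average over either residue is $0$.

Put $\psi(y',b')=\mathbb E\,I(x,a;y',b')$. The symmetric form of (6), with all probes equal to $y'$, gives $|\psi|\le44\eta$ everywhere. Also $\mathbb E\psi(y,b^*)=0$.

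Sample $r$ independent copies $(x_j,a_j)$ of $(x,a)$, and put
$$\hat\psi(y',b')=\frac1r\sum_{j=1}^r I(x_j,a_j;y',b').$$
At each point, the expectation of $|\hat\psi-\psi|$ over the sample is at most $r^{-1/2}=N^{-2}$. So we can fix a sample for which
$$\mathbb E|\hat\psi-\psi|(y,b)+\mathbb E|\hat\psi-\psi|(y,b^*)\le2N^{-2}.$$
Truncate $\hat\psi$ to $[-44\eta,44\eta]$. This does not increase either error. The truncated function depends on $y'$ only through $(\ell(x_j,y'))_{j\le r}$, so (6) applies to it with the sampled points as probes. Hence
$$|\mathbb E\,I(x,a;y,b)|=|\mathbb E\psi(y,b)-\mathbb E\psi(y,b^*)|\le(44\eta)^2+2N^{-2}.\tag{7}$$

**Step 4: conclusion.** Let $p,q$ be the laws of $x,y$. The equilibrium payoffs sum to
$$1-\Pr\big(a+b\in V(x,y)\big)=1-\frac{\ell_1(p,q)+\ell_2(p,q)}{N}-\mathbb E\,I(x,a;y,b).$$
Add the two equilibrium inequalities for the deviations of Step 1, and use (5) and (7). For all $x',y'\in X$ this gives
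$$\big[\ell_1(p,q)-\ell_1(x',q)\big]+\big[\ell_2(p,q)-\ell_2(p,y')\big]\le N\big(2\varepsilon+(44\eta)^2+2N^{-2}\big)=\frac{4+(44B)^2}{N}\le1.$$
So the two regrets of $p\times q$ in the game $(-\ell_1,-\ell_2)$ sum to at most $1$. Regrets of a product distribution are nonnegative, so $p\times q$ is a $1$-Nash equilibrium. This contradicts Lemma 9. ∎

## 7. Open questions

The game in Theorem 4(a) is not binary. I do not know whether every two-player *binary* game without an LNG subgame has approximate CE. For three or more players, Corollary 3(b) settles the conditions imposed on each matrix separately. A characterization of the individual games all of whose subgames have approximate CCE remains open, and Theorem 4(b) shows that it needs further obstructions.
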